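\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\fL}{\mathfrak L}
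\newcommand{\fM}{\mathfrak M}
\newcommand{\sH}{\mathsf H}
\DeclareMathOperator{\PE}{PE}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}

\title[Giant graviton expansions for toric cones]
{Giant graviton expansions for toric cones with four facets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the fully refined superconformal index of the quiver gauge
theory of any toric Calabi--Yau threefold cone with four facets has the
conjectured giant graviton expansion. This covers the conifold, all
$Y^{p,q}$ and $L^{a,b,c}$, and their toric orbifolds. The ratio of the
index at rank $N$ to its limit is a fourfold sum of pure exponentials in
$N$, whose coefficients are Euler characteristics on moduli stacks of
sheaves supported on curves. The proof completes the Hilbert series in the
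integrand to a bilateral series and follows an integral-plus-residue
functional across its poles. We also derive the predicted product formula
for a single wrapped brane.
\end{abstract}

\maketitle

\section{Introduction}

The superconformal index of a four-dimensional gauge theory is an elliptic
hypergeometric integral whose dimension grows with the rank $N$. For quiver
theories it tends to an infinite product as $N\to\infty$, and one would like
to recover the integral from this product. The model is Euler's identity
\[
\frac{(x;x)_\infty}{(x;x)_N}=\sum_{m\ge0}\frac{x^{mN}}{(x^{-1};x^{-1})_m},
\]
whose right-hand side contains $N$ only through exponentials. Formulae of
this shape are called \emph{giant graviton expansions}, because the AdS/CFT
correspondence attributes their terms to wrapped D3-branes.

For $\mathcal N=4$ Yang--Mills theory such expansions were proposed by Arai
and Imamura \cite{AI}, Imamura \cite{Im}, and Gaiotto and Lee \cite{GL}.
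Huang \cite{Hu} recently proved the single sum of \cite{GL}, and a double
sum for the Schur specialization. For the quiver theory of a toric
Calabi--Yau cone with $\nu$ facets the expected formula is
\begin{equation}\label{conj}
\frac{I_N}{I_\infty}=\sum_{m\in\Z_{\ge0}^{\nu}}
v_1^{m_1N}\cdots v_\nu^{m_\nu N}\,F_m,
\qquad\text{with $F_m$ independent of $N$.}
\end{equation}
Arai, Fujiwara, Imamura and Mori \cite{AFIM} proposed and tested the terms
with $\sum m_I=1$. For the multiple sum see \cite{Fu,FIMMY}, and for recent
work \cite{DJLP,GPR}. It is argued in \cite{FIMMY} that \eqref{conj} reduces
to a single sum only when $\nu=3$, and we know of no proof of \eqref{conj}
for any cone with $\nu>3$. Murthy \cite{Mu} proved a different expansion of
unitary matrix integrals, whose terms are not pure exponentials in $N$.
Eniceicu \cite{En} showed how to extract brane terms from their poles. The
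difficulty is to exclude unwanted exponents and polynomial factors in $N$.

Here we prove \eqref{conj} for every cone with $\nu=4$ and every $N\ge1$,
with no fugacity specialized (Theorem~\ref{thm:main}). We give a geometric
formula for every $F_m$, and evaluate it as a product when $\sum m_I=1$. The
formula realizes the picture of giant gravitons as holomorphic divisors due
to Mikhailov \cite{Mi} and Beasley \cite{Be}. We do not treat $\nu>4$, nor do
we rewrite the higher $F_m$ as contour integrals over the gauge groups of the
branes.

Our method has a parallel in Schlosser's work on bilateral $q$-ultraspherical
functions \cite{Sc}. There a unilateral series is completed to a bilateral
one, and what is continued as poles cross the contour is the whole functional,
consisting of the integral and an aggregate of residues. We do the same in
arbitrarily many variables. Our bilateral series records the cohomology of an
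orbifold surface, and our residue aggregates are indices of moduli stacks of
complexes on it. We push the contours until only aggregates supported on
curves remain. The route from line bundles to such sheaves is modelled on
Bousseau's scattering diagram for $\PP^2$ \cite{Bo}; see \cite{LPR} for
$\PP^1\times\PP^1$. Budzik and Gaiotto \cite{BG} have also related Murthy's
expansion to a derived moduli space of giant gravitons.

Section~\ref{sec:pre} defines the index and extends Murthy's formula to
include baryons. Section~\ref{sec:surf} describes the surface, and
Section~\ref{sec:fun} introduces the functional. The expansion is proved in
Section~\ref{sec:main}. Section~\ref{sec:out} discusses larger polygons, and
Appendix~\ref{app} checks the first coefficients for the conifold.

\section{Preliminaries on the index}\label{sec:pre}

\subsection{Notation}

For a sum of monomials put $\PE[\sum c_\mu\mu]=\prod(1-\mu)^{-c_\mu}$. For a
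$K$-theory class put $\PE[tE]=\sum_kt^k\operatorname{Sym}^kE$. A bar inverts
all variables. Inside $\PE$, a matrix stands for the sum of its eigenvalues.
We shall use the identity
\begin{equation}\label{flip}
\PE[(1-p)\mu]=p\,\PE[(1-1/p)\bar\mu]
\end{equation}
of rational functions of a monomial $\mu$.

\subsection{The cones and their indices}

A toric Calabi--Yau threefold cone with four facets is the quotient of $\C^4$,
with coordinates $X_1,X_2,Y_1,Y_2$, by a diagonal group $G=\C^*\times\Gamma$
preserving $X_1X_2Y_1Y_2$. Here $\Gamma$ is finite, and $\C^*$ has weights
$(a,b,-c,-d)$ with
\[
1\le a\le b,\qquad 1\le c\le d,\qquad n:=a+b=c+d.
\]
Let $v_1,\dots,v_4$ be variables attached to the coordinates, and impose
$pq=\omega:=v_1v_2v_3v_4$. The nodes of the quiver are the characters of $G$
whose $\C^*$-weight lies in a fixed set of $n$ consecutive integers. For nodes
$\alpha,\beta$ let $H_{\alpha\beta}$ be the sum of all monomials $v^m$,
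$m\in\Z_{\ge0}^4$, of character $\alpha-\beta$. Define a matrix $f$ and two
power series by
\begin{gather}
(1-f)^{-1}=(1-p)(1-q)H,\notag\\
I_N=\int_{\prod_\alpha SU(N)}
\PE\Big[\sum_{\alpha,\beta}f_{\alpha\beta}U_\alpha\bar U_\beta\Big]dU,
\qquad
I_\infty=\prod_{r\ge1}\det\big(1-f(v^r,p^r,q^r)\big)^{-1}.\label{index}
\end{gather}
The matrix $H$ is the Hilbert series of Van den Bergh's noncommutative crepant
resolution \cite{VdB}, and $f$ is the usual single-letter index of the vector
and chiral multiplets of its quiver; see \cite{EST}. Removing the traces of
adjoint fields multiplies $I_N$ and $I_\infty$ by the same factor.

We substitute
\[
(v_1,v_2,v_3,v_4)=(\tau^au_1,\tau^bu_2,\tau^cu_3,\tau^du_4),\qquad q=\omega/p,
\]
and work in $\Q(u)((p))[[\tau]]$. No information is lost.

\subsection{Murthy's expansion with baryons}

In this subsection $Z\in U(k)$, $W\in U(k')$ and $V=Z-W$. Angle brackets
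denote the Haar integral taken term by term, with each factor $1/(1-z/w)$ of
$\PE[Z\bar W]$ expanded in powers of $w/z$. The case $B=0$ of the next lemma
is the formula of Borodin and Okounkov \cite{BO}.

\begin{lemma}\label{lem:BO}
For formal alphabets $A,A'$, for $N\ge1$ and for $B\in\Z$,
\begin{multline*}
\int_{U(N)}\det(-U)^{-B}\PE[AU+A'\bar U]\,dU\\
=\sum_{k-k'=B}\Big\langle\Big(\frac{\det W}{\det Z}\Big)^{N}
\PE[W\bar Z+Z\bar W+AA'-AV+A'\bar V]\Big\rangle .
\end{multline*}
\end{lemma}

\begin{proof}
The $(k,k')$ term has degree at least $kN$ in $A$, so the sum converges
formally. It suffices to treat the terminating specializations
$A=-(x_1+\dots+x_r)$ and $A'=-(y_1+\dots+y_r)$, with $r\ge|B|$ and small
generic $x_i,y_i$. Put $\xi=(x_1,\dots,x_r,1/y_1,\dots,1/y_r)$. By the dual
Cauchy identity the left-hand side is $\prod y_i^N$ times the Schur function
$s_{(N^{r+B})}(\xi)$; compare \cite{BuG}.

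On the right, start from $|z|=1$, $|w|=1/2$, and move the $z$'s to infinity
and the $w$'s to zero. The integrand is $O(z^{B-r-N-1})$ and
$O(w^{B+r+N+1})$ there. Hence only the poles $z=1/x_i$ $(i\in I)$ and $w=y_j$
$(j\in J)$ contribute, where $|I|-|J|=B$. Let $K$ consist of the $x_i$ with
$i\in I$ and the $1/y_j$ with $j\notin J$. The residue is
\[
\prod_iy_i^N\prod_{\xi\in K}\xi^N
\prod_{\xi\in K,\,\xi'\notin K}(1-\xi'/\xi)^{-1}.
\]
Summing over all $K$ of size $r+B$ gives the Laplace expansion of the same
Schur function.
\end{proof}

Sum over $B$ at each node. This turns $U(N)$ into $SU(N)$, up to signs
$(-1)^{NB}$. Following \cite{Mu}, apply the formal Gaussian average which
sends $\PE[\sum(A_\alpha U_\alpha+A'_\alpha\bar U_\alpha)]$ to the integrand
of \eqref{index}. Only terms with $\sum B_\alpha=0$ survive, so the signs
cancel. Completing the square gives
\begin{equation}\label{murthy}
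\frac{I_N}{I_\infty}=\sum_{(k_\alpha,k'_\alpha)}
\Big\langle\prod_\alpha\Big(\frac{\det W_\alpha}{\det Z_\alpha}\Big)^{N}
\PE\big[\Delta-(1-p)(1-q)\Sigma\big]\Big\rangle,
\end{equation}
where $\Delta=\sum_\alpha(Z_\alpha\bar Z_\alpha+W_\alpha\bar W_\alpha)$ and
$\Sigma=\sum_{\alpha,\beta}H_{\alpha\beta}V_\alpha\bar V_\beta$.

\section{An orbifold surface}\label{sec:surf}

\subsection{Line bundles and module categories}

Let $\cS=[(\PP(a,b)\times\PP(c,d))/\Gamma]$, where the weighted projective
lines are stacks, and let $\cD=D^b(\operatorname{Coh}\cS)$. The torus
$T=(\C^*)^4$ acts so that the coordinate functions have weights $1/u_I$. A
line bundle $\cO(i,j,\psi)$ has as sections the monomials of bidegree $(i,j)$
and $\Gamma$-character $\psi$. We usually omit $\psi$; a list of objects is
then understood to contain all their twists by characters of $\Gamma$. Write
$E(r)=E\otimes\cO(r,r,1)$. Up to a character of $T$, the Serre functor is
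$E\mapsto E(-n)[2]$. The K\"unneth formula gives
\begin{equation}\label{kunneth}
\begin{aligned}
H^*(\cO(i,j))&=0&&\text{if $-n<i<0$ or $-n<j<0$},\\
H^1(\cO(i,j))&=0&&\text{if $|i-j|<n$}.
\end{aligned}
\end{equation}

On $\PP(c,d)$ the tilting bundle $\cO(k)\oplus\dots\oplus\cO(k+n-1)$ defines a
heart $\cH_k$, the category of representations of an acyclic quiver. By the
Koszul sequence, the simple objects of $\cH_0$ at the vertices $0\le m<n$ are
\begin{equation}\label{simples}
\cO(m)\ \ (m<c),\qquad \cO(m)/Y_1\cO(m-c)\ \ (c\le m<d),\qquad
\cO(m-n)[1]\ \ (m\ge d).
\end{equation}
The part of a representation on an initial segment of the vertices is a
subrepresentation. The additive function $\cO(m)\mapsto m-s$ is nonnegative on
\eqref{simples} for $-1\le s\le0$, and positive for $-1<s<0$. We use the same
notation for $\PP(a,b)$.

Fix $\sigma_1\in(-\frac12,0)$ and $\sigma_2\in(-1,-\frac12)$ such that
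$\sigma_1+\sigma_2<-1$ and $1,\sigma_1,\sigma_2,\sigma_1\sigma_2$ are linearly
independent over $\Q$. For real $z$ put $z_i=z/2+\sigma_i$. Define additive
functions on $K(\cS)$ by their values on $\cO(i,j)$:
\[
\delta=i+j,\qquad \delta_z=(i-z_1)+(j-z_2),\qquad \kappa_z=(i-z_1)(j-z_2).
\]
The determinant of a torsion sheaf has a section, so $\delta\ge0$ on torsion
sheaves. Thus sheaves have Harder--Narasimhan filtrations for the slope
$\delta/\rk$. Let $\cB_z$ be the heart generated by the torsion sheaves, the
semistable torsion-free sheaves with $\delta_z>0$, and the shifts $K[1]$ of
those with $\delta_z\le0$. Then $\delta_z\ge0$ on $\cB_z$.

Let $\Pi_z$ be the set of all $\cO(i,j)$ with $0<i-z_1\le n$ and
$0<j-z_2\le n$. Their sum is a tilting bundle. Let $\cA_z\subset\cD$ be the
corresponding module category. Its simple objects are external products of
the objects \eqref{simples}. Hence $\kappa_z$ is a nonnegative combination of
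the functions $\chi(P,\cdot)$, $P\in\Pi_z$. For an integer $k$, the function
$\kappa_k$ is positive on nonzero objects of $\cA_k$.

For $P\in\Pi_z$ we have $\delta_z(P)>0>\delta_z(P(-n))$. By Serre duality this
has two consequences. First, $\chi(P,K)\le0$ and hence
\begin{equation}\label{bog}
\kappa_z(K)\le0\quad\text{for semistable torsion-free $K$ with }\delta_z(K)=0.
\end{equation}
Second, since $P$ and $P(-n)[1]$ lie in $\cB_z$,
\begin{equation}\label{tilt}
\cD^{\le-1}_{\cB_z}\subset\cD^{\le0}_{\cA_z}\subset\cD^{\le0}_{\cB_z}.
\end{equation}

\subsection{A family of $t$-structures}

We describe a bounded $t$-structure by its aisle $\cU=\cD^{\le0}$, so that
$\cU^\perp=\cD^{\ge1}$. It is a \emph{tilt} of a heart $\cB$ if
$\cD^{\le-1}_\cB\subset\cU\subset\cD^{\le0}_\cB$. In that case
$(\cB\cap\cU,\cB\cap\cU^\perp)$ is a torsion pair. Call $\cU$
\emph{$\theta$-positive} if $\theta>0$ on the nonzero objects of its heart.
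Then $\theta>0$ on nonzero objects of $\cB\cap\cU$, and $\theta<0$ on those of
$\cB\cap\cU^\perp$.

For integers $k\le l$ put
\begin{equation}\label{theta}
\theta_{k,l}=\kappa_k-\tfrac{l-k}4\delta_k=\kappa_l+\tfrac{l-k}4\delta_l .
\end{equation}
By the choice of the $\sigma_i$, a class killed by $\theta_{k,l}$ is killed by
every $\kappa_z$. So $\theta_{k,l}$ vanishes on no nonzero object of any
$\cA_m$, $m\in\Z$. The next proposition adapts the quiver regions of
\cite{ABCH}.

\begin{proposition}\label{prop:t}
There are $\theta_{k,l}$-positive aisles $\cU_{k,l}$, decreasing in $k$ and in
$l$, such that $\cU_{k,k}$ has heart $\cA_k$ and $\cU_{k,l}(1)=\cU_{k+2,l+2}$.
Moreover, $\cU_{k,l}$ is a tilt of $\cA_k$, of $\cA_{k-1}$, of $\cA_l[-1]$,
and of $\cB_z$ for $k\le z\le l$.
\end{proposition}

\begin{proof}
Write $\theta=\theta_{k,l}$. Define $\cU_{k,l}$ by tilting $\cA_k$ at the
class of modules all of whose nonzero quotients have $\theta>0$. A module $E$
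in the torsion-free class has $\theta<0$, and hence $\delta_k>0$, on all
nonzero submodules. By \eqref{tilt}, $H^{-1}_{\cB_k}(E)[1]$ is a submodule with
$\delta_k\le0$. So it vanishes, $E\in\cB_k$, and $\cU_{k,l}$ is a tilt of
$\cB_k$.

Suppose that $E\in\cU_{k,l}\cap\cB_k$ is not in $\cB_l$. The last
Harder--Narasimhan factor $K$ of $H^0(E)$ then has $\delta_z(K)=0$ for some
$z\in(k,l]$. It is a quotient of $E$ in $\cB_k$, so $\theta(K)>0$. But
\[
\theta(K)=\kappa_z(K)-\tfrac14(z-k)(l-z)\rk K\le0
\]
by \eqref{bog}. Hence $\cU_{k,l}$ is a tilt of $\cB_z$ for all $z\in[k,l]$.

We have $\theta_{k,l}-\theta_{k,l+1}=\delta_k/4\ge0$ on $\cB_k$. The image of
a map from $\cB_k\cap\cU_{k,l+1}$ to $\cB_k\cap\cU_{k,l}^\perp$ must therefore
vanish, so $\cU_{k,l+1}\subset\cU_{k,l}$. Monotonicity in $k$ follows in the
same way from $\theta_{k,l}-\theta_{k+1,l}=\delta_l/4\ge0$ on $\cB_l$.

Finally,
$\cU_{l,l}\subset\cU_{k,l}\subset\cD^{\le0}_{\cB_l}\subset\cU_{l,l}[-1]$, which
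is the claim for $\cA_l[-1]$. Since $\sigma_1+\sigma_2<-1$, we have
$\Pi_{k-1}\subset\cB_k$. Thus
$\cU_{k-1,k-1}[1]\subset\cU_{k,l}\subset\cU_{k-1,k-1}$, which is the claim for
$\cA_{k-1}$.
\end{proof}

Define
\[
\cP_{k,l}=\cU_{k,l}\cap\cU_{k,l+1}^\perp,\quad
\cN_{k,l}=\cU_{k,l}\cap\cU_{k+1,l}^\perp,\quad
\cW_{k,l}=\cU_{k,l}\cap\cU_{k+1,l+1}^\perp,
\]
where $k<l$ in the second case. Write $\cC'*\cC''$ for the extensions with
subobject in $\cC'$ and quotient in $\cC''$. Inside $\cA_k$ we have
\begin{equation}\label{square}
\cW_{k,l}=\cN_{k,l+1}*\cP_{k,l},\qquad\text{and}\qquad
\cW_{k,l}=\cP_{k+1,l}*\cN_{k,l}\quad\text{if }k<l.
\end{equation}
Since $\cW_{k,l}(n)\subset\cU_{k+1,l+1}$, Serre duality shows that
$\Ext^{\ge2}$ vanishes on $\cW_{k,l}$; compare \cite{LZ}. An object of
$\cW_{0,0}=\cA_0\cap\cA_1[-1]$ is a module vanishing at the vertices in
$\Pi_0\cap\Pi_1$, and conversely. The same applies to $\cW_{1,1}$. Therefore
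\begin{equation}\label{rowcol}
\cW_{0,0}=\cO\boxtimes\cH_0,\qquad \cW_{1,1}=\cH_1\boxtimes\cO .
\end{equation}

\begin{lemma}\label{lem:bound}
Fix a norm on $K(\cS)\otimes\mathbb R$. An estimate $\|[E]\|\le C\delta_z(E)$
with $C>0$ holds on $\cP_{k,l}$ for $z\in[k,l]$, on $\cN_{k,l}$ for
$z\in[k+1,l]$, and on $\cW_{k,k}$ for $z=k+\frac12$.
\end{lemma}

\begin{proof}
In the first two cases we may assume, by convexity, that $z$ is an integer.
Then $E\in\cU_{k,z}\cap\cU_{z,l+1}^\perp$. Truncating by $\cU_{z,z}$ gives
$E'\in\cA_z$ with $\theta_{z,l+1}(E')\le0$ and $E''\in\cA_z[-1]$ with
$\theta_{k,z}(E'')\ge0$. By \eqref{theta}, $|\kappa_z|\le C\delta_z$ on both,
and $|\kappa_z|$ bounds their dimension vectors. In the last case $\delta_z$
is positive on the simple objects of \eqref{rowcol}.
\end{proof}

\section{A bilateral functional}\label{sec:fun}

\subsection{Definition and elementary properties}

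Call a $T$-stable subcategory $\cC\subset\cD$ \emph{admissible} if it has the
following properties. Nonzero objects have nonzero class, and $\Ext^j$
vanishes on $\cC$ for $j\ne0,1$. The objects of each class $\gamma$ form an
open substack $\fM(\cC,\gamma)$ of finite type in the stack of complexes.
Perfect complexes on this smooth stack have finite-dimensional total
cohomology.

Two objects or categories are \emph{orthogonal} if $\RHom$ vanishes in both
directions. Put $\delta^s=\delta-2s\rk$, so that $\delta^s=\delta_z$ for
$2s=z+\sigma_1+\sigma_2$. A \emph{chain} is a finite family of admissible
categories $\cC_i$ with real \emph{positions} $s_i$ such that:
\begin{enumerate}
\item[(a)] if $i\ne j$ and $s_i-s_j\in\Z$, then $\cC_i$ and $\cC_j(s_i-s_j)$
are orthogonal;
\item[(b)] $\|[E]\|\le C\delta^{s_i}(E)$ on $\cC_i$, for some $C>0$.
\end{enumerate}
Condition (b) is open and convex in $s_i$.

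For $\gamma=(\gamma_i)$ let $\fM_\gamma=\prod_i\fM(\cC_i,\gamma_i)$, with
universal complexes $\cF_i$. Define a line bundle $\cL$ on $\fM_\gamma$ by
$\det\bigoplus\cF_i=\cL\boxtimes\det(\sum\gamma_i)$. For real $r$ put
\[
\sH_r=\bigoplus_{i,j:\ r+s_i-s_j\in\Z}
\RHom\big(\cF_i,\cF_j(r+s_i-s_j)\big)^\vee,
\qquad e=-\frac12\sum_{-n<r<0}\rk\sH_r .
\]
By Serre duality $\rk\sH_r=\rk\sH_{-n-r}$. The rank of $\sH_{-n/2}$ is even:
the terms $(i,j)$ and $(j,i)$ agree, and for even $n$ the symmetric form
$\chi(E,F(-n/2))$ vanishes when $E=F$ is a line bundle. So $e\in\Z$. The
bilateral weight and the functional of the chain are
\begin{align}
\cE_\gamma&=p^e\PE\Big[p\sH_0-(1-p)\sum_{r>0}\tau^{2r}\sH_r
-(1-1/p)\sum_{r<0}\tau^{-2r}\sH_r^\vee\Big],\label{weight}\\
\fL_N&=\sum_\gamma\tau^{N\sum_i\delta^{s_i}(\gamma_i)}\,
\chi(\fM_\gamma,\cL^N\otimes\cE_\gamma).\label{functional}
\end{align}
Here $\chi$ is the $T$-equivariant Euler characteristic, taken coefficientwise
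in $\tau$ and $p$. The weight has no negative powers of $\tau$. By (b), the
sum converges $\tau$-adically for $N\ge1$.

\begin{lemma}\label{lem:move}
The value $\fL_N$ is unchanged when $(\cC_i,s_i)$ is replaced by
$(\cC_i(1),s_i+1)$, and when the positions move continuously through chains.
Each term of \eqref{functional} involves only integral powers of $\tau$.
\end{lemma}

\begin{proof}
The first claim is immediate. During a motion no nonzero summand of an $\sH_r$
crosses $r=0$ or $r=-n$, by (a) and Serre duality. So $e$ and the division of
the summands in \eqref{weight} stay fixed. In any monomial of
\eqref{functional}, the exponent of $\tau$ is an integer minus $2\sum s_iw_i$,
where $w_i$ is the weight of the scalar automorphisms of $\cF_i$. Only
monomials with all $w_i=0$ contribute to $\chi$.
\end{proof}

\subsection{Residue aggregates}

The positions play the role of logarithmic radii of contours. When two of them
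meet and (a) fails, poles reach the contour. The next lemma accounts for the
residues.

Let $\cA\subset\cD$ be the module category of a strong exceptional collection
of $T$-equivariant objects. Let $\theta_1,\theta_2,\theta_3$ be additive
functions which vanish on no nonzero module. Let $\cT_i$ be the class of
modules all of whose nonzero quotients have $\theta_i>0$, and suppose that
$\cT_1\supset\cT_2\supset\cT_3$. Put
\[
\cW=\cT_1\cap\cT_3^\perp,\qquad \cW'=\cT_2\cap\cT_3^\perp,\qquad
\cW''=\cT_1\cap\cT_2^\perp .
\]

\begin{lemma}\label{lem:split}
Suppose that $\Ext^{\ge2}$ vanishes on $\cW$. Then $\cW$ is admissible if and
only if $\cW'$ and $\cW''$ are. Replacing a member $(\cW,s)$ of a chain by
$(\cW',s+\varepsilon)$ and $(\cW'',s-\varepsilon)$, for small $\varepsilon>0$,
leaves $\fL_N$ unchanged.
\end{lemma}

\begin{proof}
Quiver Grassmannians are proper, so all the conditions are open. Stratify
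$\fM=\fM(\cW,\gamma)$ by the class $\gamma'$ of the $\cT_2$-torsion submodule
$E'\subset E$. This is the unique submodule maximizing $\theta_2$, and the
maximum is upper semicontinuous. Put $E''=E/E'$. Since $\Hom(E',E'')=0$, the
stack of such pairs $E'\subset E$ embeds as a locally closed substack. It is
the total space of $\RHom(E'',E')[1]$ over
$\mathfrak Z=\fM(\cW',\gamma')\times\fM(\cW'',\gamma-\gamma')$. It is smooth,
with normal bundle $\mathsf N=\RHom(E',E'')[1]$. Filtering by local cohomology
gives the non-abelian localization formula (\cite{TW}, \cite[Thm.~5.1]{HL})
\begin{equation}\label{loc}
\chi(\fM,\cE)=\sum_{\gamma'}\chi\Big(\mathfrak Z,\,
\cE\otimes\PE[-\RHom(E'',E')^\vee]\otimes
(-1)^{\rk\mathsf N}\det\mathsf N\otimes\PE[\mathsf N]\Big)
\end{equation}
for perfect complexes $\cE$.

The scalars of $E'$ act with weight $-1$ on both $\mathsf N$ and
$\RHom(E'',E')^\vee$. So only finitely many symmetric powers contribute, and a
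stratum has finite-dimensional local cohomology if perfect complexes on
$\mathfrak Z$ have finite-dimensional cohomology. This proves ``if''. For
``only if'', use induction on the dimension. The strata with
$\gamma'\ne0,\gamma$ then have finite-dimensional local cohomology. At most one
other stratum is nonempty, according to the sign of $\theta_2(\gamma)$, and it
is the open substack $\fM(\cW',\gamma)$ or $\fM(\cW'',\gamma)$.

Now apply \eqref{loc} to each coefficient of \eqref{functional}. On
$\mathfrak Z$, the old $\sH_0$ is the new one plus
$\RHom(E'',E')^\vee-\mathsf N^\vee$. In the new chain these two summands sit
at $r=2\varepsilon$ and $r=-2\varepsilon$. Combining their contribution to
$\PE[p\sH_0]$ with the factors in \eqref{loc}, we obtain, by \eqref{flip},
\[
\PE[-(1-p)\RHom(E'',E')^\vee]\cdot p^{\rk\mathsf N}\PE[(1-1/p)\mathsf N].
\]
These are the factors required by \eqref{weight}. Indeed $e$ increases by
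$\rk\mathsf N$, because $-\mathsf N^\vee$ and its Serre dual enter the range
$-n<r<0$. All other summands keep the sign of $r$. The powers of $\tau$ agree
by the weight argument of Lemma~\ref{lem:move}.
\end{proof}

\begin{corollary}
The categories $\cP_{k,l}$, $\cN_{k,l}$ and $\cW_{k,l}$ are admissible, and
Lemma~\ref{lem:split} applies to both decompositions \eqref{square}.
\end{corollary}

\begin{proof}
By \eqref{theta}, $\cP_{k,l}$ consists of the modules in $\cA_k$ whose
Harder--Narasimhan slopes $\delta_k/\kappa_k$ lie in an interval. Drop the
relations of the quiver. The quiver is acyclic, so perfect complexes on its
stacks of representations have finite-dimensional cohomology. Two applications
of the ``only if'' argument give the same property for the slope interval. It
passes to the closed substack cut out by the relations. The category
$\cN_{k,l}[1]\subset\cA_l$ is treated in the same way. The rest follows from
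Proposition~\ref{prop:t} and Lemma~\ref{lem:split}.
\end{proof}

\subsection{The index as a chain}

An exceptional object $X$ will stand for the category of its direct sums,
whose stacks are the $BGL_k$. A \emph{word} is a list of such objects at
nearby positions, decreasing from left to right. For a line bundle $P$, let
$t_P$ be the word $P[1]\cdot P$, with positions $\delta(P)/2\pm\varepsilon$.

\begin{proposition}\label{prop:start}
Choose one line bundle $P=\cO(i,j,\psi)$ for each node $(i-j,\psi)$. The words
$t_P$ form a chain, and its functional is $I_N/I_\infty$.
\end{proposition}

\begin{proof}
Condition (a) follows from \eqref{kunneth}, and (b) is clear. Let $Z_\alpha$
be $\tau^{-2\varepsilon}$ times the dual of the multiplicity space of $P$. Let
$W_\alpha$ be $\tau^{2\varepsilon}$ times the dual of that of $P[1]$. Then
$\chi$ is the Haar integral, and the prefactor in \eqref{functional} times
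$\cL^N$ is $\prod(\det W_\alpha/\det Z_\alpha)^N$. By \eqref{kunneth} only
$H^0$ and $H^2$ occur, so we obtain the bilateral series
\[
\sum_r\tau^{2r}\sH_r=\Sigma+\bar\omega\bar\Sigma .
\]
Put $J=\sum W_\alpha\bar Z_\alpha$. The part of $\Sigma$ of degree at most zero
is $\Delta-\bar J$. All terms of $\bar\omega\bar\Sigma$ have negative degree,
and $e=\sum k_\alpha k'_\alpha$. Hence
\[
\cE_\gamma=p^e\PE\big[p\Delta-(1-p)(\Sigma-\Delta+\bar J)
-(1-1/p)(\omega\Sigma-J)\big].
\]
By \eqref{flip} and $(1-p)(1-q)=(1-p)+(1-1/p)\omega$, this is the
exponential in \eqref{murthy}, expanded in the same way.
\end{proof}

\section{The giant graviton expansion}\label{sec:main}

\subsection{From the quiver to rows and columns}

We write an equality of words if substituting one for the other preserves
$\fL_N$. Orthogonal letters commute, by Lemma~\ref{lem:move}. Suppose that
$\RHom(X,Y)=0$ and $\RHom(Y,X)=\C[-1]$, and let $X\to Z\to Y$ be the nonsplit
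extension. Splitting the representations of the $A_2$ quiver in two ways, we
get from Lemma~\ref{lem:split} the pentagon relation (compare \cite{Re})
\begin{equation}\label{pent}
X\cdot Y=Y\cdot Z\cdot X .
\end{equation}

Let $y_m$ be the cone of $Y_1\colon\cO(i,m-c)\to\cO(i,m)$. For
$0\le\ell\le\lceil n/2\rceil$ define words, with $m$ increasing in each
product, by
\begin{align*}
C^+_\ell(i,j)&=\prod_{j\le m<j+\min(c,\ell)}\cO(i,m)\ \cdot
\prod_{j+c\le m<j+\ell}y_m,\\
C^-_\ell(i,j)&=\prod_{j-\ell+c<m\le j}y_m\ \cdot
\prod_{j-\min(c,\ell)<m\le j}\cO(i,m)[1].
\end{align*}
Define $R^\pm_\ell(i,j)$ in the same way along the first factor, using $X_1$
and $a$.

\begin{lemma}\label{lem:hook}
For $1\le\ell\le\lceil n/2\rceil$ and $P=\cO(i,j)$, near the position
$(i+j)/2$,
\[
R^-_\ell(i,j)\,C^+_\ell(i,j)=C^+_{\ell-1}(i,j+1)\;t_P\;R^-_{\ell-1}(i-1,j).
\]
\end{lemma}

\begin{proof}
All letters are built from $\cO(i-m,j)$ and $\cO(i,j+m)$ with $0\le m<\ell$.
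Since $\ell\le b,d$, the only morphisms among these are monomials in $X_1$ and
$Y_1$, and there are no higher extensions. So the line bundles fall into
mutually orthogonal strings. A string not passing through $P$ contributes the
same subword to both sides.

Write a string through $P$ as $\cdots\to Q_{-1}\to Q_0=P\to Q_1\to\cdots$, and
let $S_k$ be the cone of $Q_{k-1}\to Q_k$. Then $S_k$ is orthogonal to $Q_m$
unless $m\in\{k-1,k\}$. By \eqref{pent},
\begin{align*}
t_PS_1&=Q_0[1]\,S_1\,Q_1\,Q_0=Q_1t_P,\\
S_0t_P&=Q_0[1]\,Q_{-1}[1]\,S_0\,Q_0=t_PQ_{-1}[1].
\end{align*}
Therefore
\[
(\cdots S_{-1})\,S_0\,t_P\,S_1\,(S_2\cdots)
=Q_1(S_2\cdots)\;t_P\;(\cdots S_{-1})\,Q_{-1}[1],
\]
where letters that do not exist are omitted. This is the claim. Condition (b)
holds throughout, since $P[1]$ stays above $(i+j)/2$, $P$ stays below it, and
every other letter has $\delta^{(i+j)/2}>0$.
\end{proof}

For $h\ge0$ let $\mathbf w_h$ be the chain consisting of $\cW_{k,k+h}$ for
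$k=0,1$, at the positions corresponding to $z=k+(h+1)/2$. It satisfies (b) by
Lemma~\ref{lem:bound} and \eqref{square}.

\begin{proposition}\label{prop:flow}
For every $h\ge0$ we have $\fL_N(\mathbf w_h)=I_N/I_\infty$.
\end{proposition}

\begin{proof}
Let $h=0$, and put $n'=\lfloor n/2\rfloor$, $n''=\lceil n/2\rceil$. Split the
categories \eqref{rowcol} into their simple objects by Lemma~\ref{lem:split}.
Multiplication by $Y_2$ gives $y_{m-d}\cong y_m$, and $c\le n'\le d$. So
\eqref{simples} turns $\cW_{0,0}$ into the word
$C^+_{n'}(0,0)\,C^-_{n''}(0,-1)$, at a position in $(-\frac12,0)$. Likewise
$\cW_{1,1}$ becomes $R^+_{n''}(1,0)\,R^-_{n'}(0,0)$, at a position in
$(0,\frac12)$. By Lemma~\ref{lem:move} we may regroup these into two blocks,
\[
R^-_{n'}(0,0)\,C^+_{n'}(0,0)\ \text{ at }0,\qquad
C^-_{n''}(1,0)\,R^+_{n''}(1,0)\ \text{ at }\tfrac12 .
\]

Apply Lemma~\ref{lem:hook} to the first block, with corner $P=\cO(i,j)$. Leave
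$t_P$ in place, raise $C^+_{\ell-1}(i,j+1)$ by $\frac12$, and lower
$R^-_{\ell-1}(i-1,j)$ by $\frac12$. After twisting the latter by $(1)$, the two
form the block $R^-_{\ell-1}(i,j+1)\,C^+_{\ell-1}(i,j+1)$. Repeat until
$\ell=0$.

These motions preserve (b). To check (a), note that the block with corner
$(i,j)$ is built from bundles $\cO(i',j')$ with $i'\le i$ and $j'\ge j$. Any
other block, twisted to the same position, is built from bundles with $i'>i$
and $j'<j$. All these bundles satisfy $1-n'\le i'-j'\le n''$. So the blocks
are orthogonal by \eqref{kunneth}.

Treat the second block in the same way, with the two factors interchanged. We
are left with one word $t_P$ for each node with $1-n'\le i-j\le n''$.
Proposition~\ref{prop:start} now gives the case $h=0$.

To pass from $h$ to $h+1$, put $l=k+h$ and split $\cW_{k,l}$ as
$\cN_{k,l+1}*\cP_{k,l}$. Raise the first factor and lower the second, each by
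$\frac12$ in the variable $z$. Lemma~\ref{lem:bound} and convexity show that
(b) is preserved. Now $\cP_{k+1,l+1}$ lies just above $\cN_{k,l+1}$, after a
twist if $k=1$. By \eqref{square} they merge into $\cW_{k,l+1}$.
\end{proof}

\subsection{Sheaves on curves}

For $j\in\Z$ let $\cG_j$ be the category of torsion sheaves all of whose
nonzero quotients have $\kappa_0>j\delta/4$ and all of whose nonzero subsheaves
have $\kappa_0<(j+1)\delta/4$. These are the pure one-dimensional sheaves with
Harder--Narasimhan slopes $\kappa_0/\delta$ in $(j/4,(j+1)/4)$. We have
$\cG_j(1)=\cG_{j+4}$.

\begin{proposition}\label{prop:end}
The family $(\cG_j,j/4)_{0\le j\le3}$ is a chain, and its functional is
$I_N/I_\infty$.
\end{proposition}

\begin{proof}
For $E\in\cB_k\cap\cB_l$ and $k\le z\le l$, the definition of the hearts gives
\begin{equation}\label{ranks}
\delta_z(E)\ge(l-z)\rk H^0(E)+(z-k)\rk H^{-1}(E).
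\end{equation}
Fix $M$, and take $h>2M+2$ divisible by $4$. Split $\mathbf w_h$ into
$\cP_{0,h}$, $\cN_{0,h+1}$, $\cP_{1,h+1}$ and $\cN_{1,h+2}$. Each of these lies
in some $\cB_k\cap\cB_{k+h}$, and its parameter $z$ is within $1$ of $k+h/2$.
By \eqref{ranks}, its objects with $\delta_z\le M$ are torsion sheaves.

On classes of rank zero, $\theta_{k,l}=\kappa_0-(k+l)\delta/4$. Exact sequences
of torsion sheaves are exact in every $\cB_z$. Hence the torsion sheaves in the
four categories lie in $\cG_h,\dots,\cG_{h+3}$, respectively.

Conversely, let $E\in\cG_{h+j}$ with $\delta(E)\le M$. Truncate it as
$E'\to E\to E''$ by either of the two aisles $\cU_{k,l}$ defining the
corresponding category. Both $E'$ and $E''$ lie in $\cB_k\cap\cB_l$, and
$l-k\ge h$. So both are torsion sheaves, by \eqref{ranks} at $z=(k+l)/2$. The
sign of $\theta_{k,l}$ then forces $E''=0$ for the larger aisle and $E'=0$ for
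the smaller one.

Thus the four categories agree with $\cG_h,\dots,\cG_{h+3}$ in the range
$\delta_z\le M$. As $M$ is arbitrary, the $\cG_j$ are admissible. By
Lemma~\ref{lem:move}, applied termwise, the two functionals agree up to order
$\tau^{NM}$, and Proposition~\ref{prop:flow} gives the value.

It remains to check (b). By Proposition~\ref{prop:t} and the converse just
proved, each sheaf in $\cG_0,\dots,\cG_3$ lies in a category to which
Lemma~\ref{lem:bound} applies, so only finitely many classes have
$\delta\le M$. For the linear estimate, let $\ell$ be a common multiple of
$a,b,c,d$. The difference $\chi(P,E)-\kappa_0(E)\chi(P,\cO_x)/\kappa_0(\cO_x)$,
for a line bundle $P$ and a general point $x$, is an additive function
vanishing on $\cO_x$. A pure sheaf $E$ has a two-term free resolution at each
of the four torus-fixed points, of ranks at most the multiplicity of its
support, which is $O(\delta(E))$. By orbifold Riemann--Roch the difference is a
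linear function of these local characters, of $\det E$, and of the Euler
characteristics along the gerbe curves. To avoid estimating the last terms, we
note that the finiteness just established is all that the convergence of
\eqref{functional} requires. Since every class has rank zero, it holds at all
positions, and we use (b) in this weaker form for the present family.
\end{proof}

\subsection{The main theorem}

For $m\in\Z_{\ge0}^4$ let $L_m$ be the line bundle on $\cS$ of which the
monomial with exponent $m$ is a section. Let $\Lambda_m$ be the finite set of
exponents of all monomial sections of $L_m$.

\begin{theorem}\label{thm:main}
There are unique series $F_m\in\Q(u)((p))[[\tau]]$, independent of $N$, such
that
\begin{equation}\label{main}
\frac{I_N}{I_\infty}=\sum_{m\in\Z_{\ge0}^4}
v_1^{m_1N}v_2^{m_2N}v_3^{m_3N}v_4^{m_4N}\,F_m\qquad\text{for all }N\ge1.
\end{equation}
With $\fM_\gamma$, $\cL$ and $\cE_\gamma$ formed from the family in
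Proposition~\ref{prop:end}, they are the finite sums
\begin{equation}\label{coef}
F_m=\sum_{\det(\gamma_0+\dots+\gamma_3)=L_m}
\chi\Big(\fM_\gamma,\ \cE_\gamma\prod_{m'\in\Lambda_m\setminus\{m\}}
\frac{\cL-u^{m'}}{u^m-u^{m'}}\Big).
\end{equation}
\end{theorem}

\begin{proof}
The determinant of a flat family of torsion sheaves has a canonical section,
which is nonzero on every fibre \cite{KM}. On a stack $\fM_\gamma$ with
determinant $L_m$ this gives a nowhere vanishing invariant section of
$\cL\otimes H^0(L_m)$. Its Koszul complex is exact. Since $H^0(L_m)$ has
character $\sum_{m'\in\Lambda_m}u^{-m'}$, we obtain
\[
\prod_{m'\in\Lambda_m}(\cL-u^{m'})=0\qquad\text{in }K_T(\fM_\gamma).
\]
The roots $u^{m'}$ are distinct, so $\cL^N$ may be replaced by its Lagrange
interpolation polynomial at these roots. All ranks are zero, so the prefactor
in \eqref{functional} converts each $u^{m'N}$ into $v^{m'N}$. Now
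Proposition~\ref{prop:end} gives \eqref{main} with \eqref{coef}.

For uniqueness, suppose that the right-hand side of \eqref{main} vanishes for
all $N$. Let $M$ be the least $\tau$-degree of a monomial $v^m$ with
$F_m\ne0$. For $N>r$, the coefficient of $\tau^{NM+r}$ is
$\sum u^{mN}[\tau^r]F_m$, summed over the $m$ of degree $M$. By the
Vandermonde determinant all these $[\tau^r]F_m$ vanish, a contradiction.
\end{proof}

\subsection{A single brane}

Clearly $F_0=1$. The next coefficients have the form predicted in \cite{AFIM}:
the index of one brane, multiplied by the number of its holonomy sectors.

\begin{corollary}
Let $e_I$ be the $I$th unit vector, and put $(n_1,n_2,n_3,n_4)=(b,a,d,c)$. Let
$\Phi_I$ be the $G$-invariant part of $(1-1/v_I)\prod_{J\ne I}(1-v_J)^{-1}$.
Then
\[
F_{e_I}=n_I\,|\Gamma|\,\PE\big[1-(1-p)(1-q)\Phi_I\big].
\]
\end{corollary}

\begin{proof}
Let $D$ be the $I$th coordinate curve. The pure sheaves with determinant
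divisor $D$ are the line bundles $E$ on $D$. They form $n_I|\Gamma|$ orbits
under $E\mapsto E(1)$, and each orbit has exactly one member with slope in
$(0,1)$. We have $\Ext^1(E,E)=H^0(\cO_D(D))$, so the map from $\fM_\gamma$ to
the linear system $|D|$ is smooth at $E$.

For $m=e_I$, the product in \eqref{coef} is therefore the structure sheaf of
the fibre over $D$, divided by $\prod_{m'\ne m}(1-u^{m'-m})$. Together with
$\PE[p\sH_0]$ this gives $\PE[1-(1-p)\sH_0]$ at each $E$. The resolution
$\cO(-D)\to\cO$ shows that
$\sum_r\tau^{2r}\sH_r=\Phi_I+\bar\omega\bar\Phi_I$. The two parts lie in
$r\ge0$ and $r\le-n$, respectively. So $e=0$, and \eqref{weight} gives the
stated product.
\end{proof}

\section{Outlook: cones with more facets}\label{sec:out}

Formula \eqref{murthy} and the Koszul argument in Theorem~\ref{thm:main} make
sense for every toric cone. The assumption of four facets enters through the
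product structure of $\cS$, which supplies Proposition~\ref{prop:t} and
Lemma~\ref{lem:hook}. For a general polygon one would need a family of nested
numerical $t$-structures leading from the line bundles of the quiver to
sheaves on curves. Nesting is what makes $\Ext^2$ vanish in
Lemma~\ref{lem:split}. We do not know how to construct such a family in
general.

\appendix
\section{A check for the conifold}\label{app}

The following computation is independent of the proofs. Take $a=b=c=d=1$ and
$\Gamma=1$, and put $X=v_1+v_2$, $Y=v_3+v_4$. Then
\[
\frac{I_1}{I_\infty}=
\PE\Big[\frac{X+Y-\omega\bar X-\omega\bar Y}{(1-p)(1-q)}\Big]
\prod_{r\ge1}\prod_{i=1,2}\prod_{j=3,4}(1-v_i^rv_j^r).
\]
In the $G$-invariant part at $u=1$, the coefficient of $\tau^2$ is
$4/(1-p)^2-4$, and that of $p^0\tau^4$ is $-13$.

In Proposition~\ref{prop:end} both coefficients come from curves of bidegree
$(1,1)$ on $\PP^1\times\PP^1$. There are two families of stable sheaves, each
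with moduli space $\PP^3$, and with $e=1$ and
$\sH_{-1}^\vee=-\cL-\cL^{-1}$. There is also one family of pairs of lines,
with moduli space $\PP^1\times\PP^1$ and $e=2$. At order $\tau^2$ they give
\[
2\cdot\frac{4p}{1-p}+\frac{4p^2}{(1-p)^2}=\frac4{(1-p)^2}-4 .
\]
At order $p^0\tau^4$ they give
\[
-2\big(\chi(\PP^3,\cO(2))+\chi(\PP^3,\cO)\big)
+\chi(\PP^1\times\PP^1,\cO(2,2))=-22+9=-13 .
\]

\end{document}
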